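# Guarantees for the renormalization group method of locating wireless cells

Claude

*Autonomous unpublished manuscript*

We prove that closest-pair renormalization recovers the number and positions of wireless cells despite adversarial outliers, at a cell separation that is optimal up to a constant factor.

Procedures borrowed from statistical mechanics often enter practical use before anyone knows when they can be trusted. One example is the real-space renormalization group (RG) of Ma, Dasgupta and Hu [1] and Fisher [2], which Simkin and Olness [3] adapted to map cellular networks. Their data are locations at which a given 'color-code' was received. Distant cells share a code, so these locations must be sorted into an unknown number of cells. The RG replaces the closest pair of points by its center of mass until all separations exceed a cutoff, and then discards very small clusters. The evidence that it withstands outlying measurements came from one drive-test.

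This letter replaces that evidence with theorems. First, we show that a planar RG cluster has root-mean-square radius below 1.43 cutoffs, whatever the data, and we find the exact asymptotics of this bound in high dimension. Second, we show that the RG recovers every cell under sparse but otherwise arbitrary outliers, if the gaps between cells exceed two cell diameters. Third, we treat $k$ heavy-tailed cells of variance $\sigma^2$. In the plane the RG needs a separation of order $\sigma\sqrt{\ln k}$, and below this order no method can count the cells.

The best earlier guarantees known to us for the last problem require a separation of order $\sigma\sqrt k$ [4,5], which is optimal when the dimension is unrestricted. (For Gaussian cells, low dimension was already known to help [6].) In cluster analysis the RG is called centroid linkage [7], and linkage methods are regarded as fragile [8]. Robustness has been proved for redesigned algorithms [9] and for a variant of single linkage with random outliers [10]. Cluster sizes have been bounded for complete linkage and related rules [11,12]. The closest work on centroid linkage is that of Bateni *et al.* [13], who bound the height of the merge tree. We borrow two of their observations: a centroid moves appreciably only when its weight grows appreciably, and packing limits any process that consumes exponentially many nearby clusters. We know of no earlier bound on the variance of these clusters that is independent of the number of points, and of no recovery guarantee for them under adversarial outliers.

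The prescription is the following. The data are finitely many points of $\mathbb R^d$ with positive weights; a set $A$ of them has weight $w(A)$ and centroid $c(A)$. Each point starts as a cluster. While some two centroids are within the cutoff $r$, merge a closest pair, breaking ties arbitrarily. By a *cluster* we mean any set that occurs during the run. Two clusters are nested or disjoint.

Suppose the cells are convex, with diameters at most $\Delta$ and gaps at least $\Gamma$. Without outliers, any cutoff $\Delta<r<\Gamma$ works, because no centroid leaves its cell. One might expect a few outliers to change little. The following example shows that this is false.

For $i=1,\dots,k$, put weight $3\cdot4^{i-1}$ at $x_i=(i/2,\,(-1)^i\sqrt3/4)$. Cell $i$ is the vertical segment of length $\Delta=0.97$ leading from $x_i$ away from the horizontal axis. Its far end carries enough weight to make the cell's total $7\cdot4^{k-1}$. Here $\Gamma=1$, and we take $r=0.98$. Let $y_i=(i/2-1/6,\,(-1)^i3\sqrt3/20)$, and add one outlier of weight 1 at $y_0$.

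A cluster of weight $4^{i-1}$ at $y_{i-1}$ is at distance $(4/9+12/25)^{1/2}<0.97$ from $x_i$, and more than 1 from every other remaining point. It therefore merges with $x_i$, giving weight $4^i$ at $y_i$. The run ends with the $k$ far ends and a phantom cell of weight $4^k$. The lightest far end also weighs $4^k$, so no weight threshold gives the correct count.

A proof must control such avalanches. We begin by showing that a cluster, however long, keeps most of its weight near its centroid. Let $X$ be a point of a cluster $C$, drawn with probability proportional to weight. Let $V_d$ be the supremum of $\mathbb E|X-c(C)|^2/r^2$ over all data sets and clusters in $\mathbb R^d$.

**Theorem 1** *Every cluster satisfies*
$$\mathbb E\exp\frac{|X-c(C)|}{4r}\le\alpha_d:=2\cdot8^d\,d!.\tag{1}$$
*Moreover $V_2<2.03$, and $V_d=\left(\tfrac18+o(1)\right)d\log_2d$ as $d\to\infty$.*

*Proof.* For $0<s\le r$, let *stage $s$* be the first moment at which all centroids are more than $s$ apart. Call the clusters present then *$s$-blocks*. All earlier merges have length at most $s$, and all later clusters are unions of $s$-blocks. The merges inside a cluster form a valid run on that cluster alone. We may therefore assume that $C$ is the whole data set. For the same reason, the theorem will apply with $s$ in place of $r$ to any cluster created by stage $s$.

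When $A$ merges with $B$ at distance at most $s$, its centroid moves by at most $s\,w(B)/w(A\cup B)\le s\ln[w(A\cup B)/w(A)]$. Hence, for clusters $A\subset A'$ created by stage $s$,
$$|c(A)-c(A')|\le s\ln\frac{w(A')}{w(A)}.\tag{2}$$

Let $X_s$ be the centroid of the $s$-block containing $X$. Condition on that block and put $Z_s=X_{s/2}-X_s$. The values $z$ of $Z_s$ are more than $s/2$ apart, and by (2) each has probability at most $e^{-|z|/s}$. Comparing with an integral over disjoint balls of radius $s/4$ gives
$$\mathbb E\,e^{|Z_s|/2s}\le\sum_ze^{-|z|/2s}\le e^{1/8}\,\frac{d!\,(2s)^d}{(s/4)^d}\le\alpha_d .$$
Now $X_r=c(C)$, and $X_s=X$ for small $s$. With $s_l=2^{-l}r$, it follows that
$$\frac{|X-c(C)|}{4r}\le\sum_{l\ge0}2^{-l-1}\,\frac{|Z_{s_l}|}{2s_l}.$$
Convexity of the exponential gives (1). In particular, $V_d$ is finite.

For the variance, take $r=1$, $s<1$ and $d\ge2$. Let $v=\mathbb E|X_s-c(C)|^2$, and let $H$ be the entropy of $X_s$. Consider a merge after stage $s$, of length $\ell\le1$, which joins fractions $\mu q$ and $\mu(1-q)$ of the total weight. It contributes $\mu q(1-q)\ell^2$ to $v$ and $\mu h(q)$ to $H$, where $h(q)=-q\ln q-(1-q)\ln(1-q)$. The ratio
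$$\frac{h(q)}{q(1-q)}=\sum_{j\ge0}\frac{q^j+(1-q)^j}{j+1}$$
is smallest at $q=1/2$. Therefore $v\le H/(4\ln2)$.

Packing bounds $H$ in terms of $v$. Add to $X_s$ an independent uniform vector from the ball of radius $s/2$. The sum has differential entropy $H+\ln[\pi^{d/2}(s/2)^d/(d/2)!]$ and total variance $v'=v+ds^2/(4d+8)$. Its entropy cannot exceed the Gaussian value $(d/2)\ln(2\pi ev'/d)$. Using $(d/2)!\le(d/2)^{d/2}$, we obtain
$$v\le\frac d{8\ln2}\left[1+\ln\left(\frac{4v}{s^2}+\frac d{d+2}\right)\right].\tag{3}$$
The variance inside each $s$-block is at most $s^2V_d$. So if $v_*$ is the largest $v$ allowed by (3), then $V_d\le v_*+s^2V_d$.

For $d=2$ and $s=1/2$, inequality (3) fails at $v=1.52$, and beyond that point its right side has slope less than 1. Thus $V_2\le\frac43\cdot1.52<2.03$. For large $d$ and $s=1/\ln d$, it gives $v_*\le(\frac18+o(1))d\log_2d$, and hence the same bound on $V_d$.

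For the matching lower bound we run the RG backwards. Fix $0<\epsilon<1/10$ and take a binary tree of depth $J=\lfloor(1-\epsilon)\frac d2\log_2d\rfloor$. Place its root at the origin and the children of a node at $x$ at $x\pm u/2$. The vectors $u$ are independent centered Gaussians with covariance $(1-\epsilon)I/d$.

Call two nodes *unrelated* if they are not siblings and neither descends from the other. Suppose they lie $a$ and $b$ generations below the two children of their last common ancestor, and put $j=a+b\ge1$. Their difference is Gaussian with covariance $tI/d$, where $t=(1-\epsilon)(1+j/4)\ge9/8$. By the Chernoff bound for a chi-square variable, they are within distance 1 with probability at most
$$\left(t^{-1}e^{1-1/t}\right)^{d/2}\le\min\left\{e^{-c_0d},\,(13/j)^{d/2}\right\},$$
where $c_0>0$ is absolute.

Call a node *spoiled* if an unrelated node of the same or an earlier generation is within distance 1, or if its squared distance from its sibling is outside $[1-2\epsilon,1]$. The second event has probability $e^{-\Omega(d)}$. In the first we have $b\le a$, so there are at most $2\cdot2^{j/2}$ candidates for each $j\le2J$. The terms with $j\le\sqrt d$ sum to $e^{-\Omega(d)}$. On $[\sqrt d,2J]$, the function $\frac j2\ln2-\frac d2\ln(j/13)$ is convex, and for large $d$ it is below $-d$ at both ends. Each node is therefore spoiled with probability $e^{-\Omega(d)}$.

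Working down from the root, keep the two children of a kept node only if neither is spoiled. Use the leaves of the pruned tree as data, with weight $2^{-n}$ in generation $n$. Each kept node is then the centroid of the leaves below it. Kept siblings are within distance 1 and unrelated kept nodes are not, so the RG with $r=1$ rebuilds this tree.

The variance of the final cluster is at least $(1-2\epsilon)/4$ times the weighted mean depth of its leaves. Each path survives to depth $J$ with probability at least $1-2Je^{-\Omega(d)}$. Hence $V_d\ge(1-o(1))(1-2\epsilon)J/4$, and we let $\epsilon\to0$. ∎

We can now return to the cells. Let $Q_1,\dots,Q_k$ be closed convex sets with diameters at most $\Delta$ and mutual distances at least $\Gamma$. The data consist of sets $P_i\subset Q_i$ together with *strays*, which may lie anywhere. We assume only that the strays in any ball of radius $r$ weigh at most $\eta$, where $\eta>0$. Their total weight is unrestricted.

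**Theorem 2** *Let $\Delta<r<\Gamma$ and $\Gamma>2\Delta$. There is a constant $\kappa$, depending only on $d$ and the ratios $\Delta:r:\Gamma$, with the following property. If every $w(P_i)\ge3\kappa\eta$, the RG output contains distinct clusters $G_1,\dots,G_k$ with*
$$w(G_i\,\triangle\,P_i)\le\kappa\eta,\qquad|c(G_i)-c(P_i)|\le\frac{\kappa r\eta}{w(P_i)},$$
*and every other output cluster weighs at most $\kappa\eta$. Discarding clusters of weight at most $\kappa\eta$ therefore leaves exactly $G_1,\dots,G_k$.*

Here $\triangle$ denotes symmetric difference. The constant does not depend on the number of cells, the number of points, or how unevenly the cells were sampled. Both errors have the right order, as one stray near a point-like cell shows. The range of cutoffs is the same as without outliers, and the avalanche shows that some additional gap condition is necessary. In a regular hexagonal layout with $N$ codes and cell radius $\rho$, cells sharing a code have centers $\rho\sqrt{3N}$ apart [14]. Our gap condition then holds for $N>12$; the network of Ref. [3] has $N=256$.

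*Proof.* Constants in $O(\cdot)$ depend only on $d$ and $\Delta:r:\Gamma$. Choose $\gamma$ to be a small enough positive multiple of $r$ that $s=\Delta+2\gamma$ satisfies
$$s\le r,\qquad2s+3\gamma<\Gamma,\qquad r+2\gamma<\Gamma.\tag{4}$$
Put $K=\max(1,\sqrt{V_d})$. Theorem 1 has two consequences for a cluster created by stage $t$:

(a) At least $3/4$ of its weight lies within $2Kt$ of its centroid.

(b) If it is partitioned into blocks, their centroids have weighted variance at most $K^2t^2$. In particular, one of them lies within $Kt$ of its centroid.

Write $\phi(A)$ for the distance from $c(A)$ to the nearest cell.

*Step 1: a cluster created by stage $s$ with $\phi>\gamma$ weighs at most some $T=O(\eta)$.*

Let $s_*=\gamma/4K$, and call the $s_*$-blocks *grains*. By (a), a cluster created by stage $s_*$ with $\phi>\gamma/2$ weighs at most $4\eta/3$. So a cluster with $\phi>\gamma/2$ and weight above $2\eta$ is a union of two or more grains.

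Let $L>1$, and consider a cluster of weight $M$, created by stage $s$, that is a union of grains. For $t\ge1$, the grains with centroids farther than $ts$ from its centroid weigh at most $K^2M/t^2$ in total, by (b). The remaining grains number $O(t^d)$, by packing. Taking $t=L^{1/(d+2)}$, we see that the grains lighter than $M/L$ together weigh at most $\theta M$, where $\theta$ is a constant multiple of $L^{-2/(d+2)}$.

Put $\delta=6s\sqrt\theta$ and $g=\lceil\ln L\rceil$. Fix $L$ so large that
$$\theta\le\tfrac14,\qquad g\delta\le\gamma/2,\qquad2^g>\left[1+2s(g\ln L+K)/s_*\right]^d.\tag{5}$$

We claim the following, for any $\tau\in[\gamma/2,\gamma]$. If $C$ is created by stage $s$, weighs $M>2\eta L$, and has $\phi(C)>\tau+\delta$, then $C$ contains two disjoint clusters, each with weight at least $M/L$ and $\phi>\tau$.

Call such subclusters *bad*. Each is a union of two or more grains, and $C$ itself is bad. If the claim fails, the bad clusters are nested. Take a grain $B_0$ inside the smallest one and follow its merges: $C_0=B_0$ and $C_j=C_{j-1}\cup B_j$, ending at $C$. Each $B_j$ is a union of grains. None is bad, since every bad cluster properly contains $B_0$.

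Call $B_j$ *small* if it is lighter than $M/L$. The small pieces together weigh at most $\theta M$. Every other piece is *anchored*, meaning that its centroid is within $\tau$ of a cell.

Let $n$ be the first index with $B_n$ anchored and $w(C_n)\ge\sqrt\theta M$. It exists because the last anchored index has $w(C_j)\ge(1-\theta)M$. Let $Q$ be the cell anchoring $B_n$, and put $f(A)=\operatorname{dist}(c(A),Q)$. Both $C_n$ and, if $n>0$, $C_{n-1}$ have $f\le\tau+s$.

Subsequent small pieces move the centroid by a total of at most $s\theta M/(\sqrt\theta M)\le\gamma$. By convexity, a piece anchored at $Q$ cannot raise $f$ above the larger of $\tau$ and its previous value. So, until a piece anchored elsewhere arrives, $f(C_j)\le\tau+s+\gamma$. Such an arrival would put two cells within $2\tau+2s+\gamma<\Gamma$ of each other, and is impossible.

Thus $C$ consists of pieces with $f\le\tau$ and a remainder, made of $C_{n-1}$ (empty if $n=0$) and the later small pieces. Each piece of the remainder has $f\le\tau+3s$. By the choice of $n$, the remainder weighs at most $(\sqrt\theta+\theta)M\le2\sqrt\theta M$. Convexity gives $\phi(C)\le f(C)\le\tau+\delta$, a contradiction. The claim follows.

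Now suppose that $C$, created by stage $s$, has $\phi(C)>\gamma$ and weight $M>T:=2\eta L^g$. Apply the claim through $g$ generations, with $\tau=\gamma-\delta,\dots,\gamma-g\delta$. This yields $2^g$ disjoint clusters, each a union of grains weighing at least $M/L^g$. By (2) and (b), each contains a grain with centroid within $s(g\ln L+K)$ of $c(C)$. Grain centroids are more than $s_*$ apart, so comparing volumes contradicts (5).

*Step 2: little weight is dragged out of a cell.*

Call $x\in P_i$ a *deserter* if some cluster containing it, created by stage $s$, has centroid farther than $\gamma$ from $Q_i$. Let $A(x)$ be the first such cluster. Its centroid is within $\gamma+s$ of $Q_i$, so by (4) it is farther than $\gamma$ from every cell. By Step 1, $w(A(x))\le T$.

A merge of positive length created $A(x)$. It therefore has a level $l\ge0$ such that it was created after stage $2^{-l-1}s$ and by stage $2^{-l}s$. For fixed $i$ and $l$, the maximal clusters among these $A(x)$ are disjoint. By (b), each contains a $2^{-l-1}s$-block with centroid within $O(r)$ of $Q_i$, so they number $O(2^{dl})$. In each of them, all points of $P_i$ are farther than $\gamma$ from the centroid. By (1), the deserters from $P_i$ weigh at most
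$$\sum_{l\ge0}O(2^{dl})\,T\alpha_d\exp\left(-\frac{2^l\gamma}{4s}\right)=O(\eta).$$

*Step 3: the rest of each cell stays together and absorbs little.*

Call the strays and deserters *loose*. A ball of radius $O(r)$ meets $O(1)$ cells, and so holds loose weight $O(\eta)$. Let $P_i'$ be $P_i$ without its deserters. For large $\kappa$ we have $w(P_i')\ge w(P_i)/2$ and $|c(P_i')-c(P_i)|=O(r\eta/w(P_i))$.

Up to stage $s$, every cluster meeting $P_i'$ has centroid within $\gamma$ of $Q_i$. Two such centroids are within $\Delta+2\gamma=s$ of each other. Hence at stage $s$ a single cluster contains $P_i'$, and it meets no other $P_j'$.

We show by induction over the remaining merges that this cluster's centroid stays within $\gamma$ of $Q_i$. While this holds for all $i$, the next merge cannot join two of these clusters, since $\Gamma-2\gamma>r$. Let $G$ be the cluster containing $P_i'$, either at stage $s$ or just after that next merge.

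Partition $G\setminus P_i'$ into maximal clusters $F$ consisting wholly of loose points. Each $F$ merged with an earlier cluster meeting $P_i'$, so $c(F)$ is within $r+\gamma$ of $Q_i$. By (a), at least $3/4$ of the weight of $F$ is within $(2K+1)r+\gamma$ of $Q_i$. The sets $F$ are disjoint and loose, so $\sum_Fw(F)=O(\eta)$. Consequently
$$|c(G)-c(P_i')|\le\frac{(r+\gamma+\Delta)\sum_Fw(F)}{w(P_i')}=O\!\left(\frac{r\eta}{w(P_i)}\right).$$
For large $\kappa$ this is at most $\gamma$. Since $c(P_i')\in Q_i$, the induction continues.

At the end of the run these estimates are the asserted bounds on $G_i$. Any other output cluster is wholly loose, and by (a) it weighs $O(\eta)$. ∎

Radio coverage has no sharp boundary, so we finally drop the assumption of bounded cells. Fix $d$ and $p\ge1$. Let the cells be disjoint data sets $S_1,\dots,S_k$ with weights in $[m,2m]$ and centroids $a_i$ at least $D$ apart. Assume that the weighted mean of $|x-a_i|^p$ over $S_i$ is at most $\sigma^p$. Allow further outliers weighing at most $\epsilon m$ in each ball of radius $D/2$, and define
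$$\Lambda=\sum_{j=1}^kj^{-p/d},\qquad\beta=\Lambda\,(\sigma/D)^p+\epsilon .$$

**Theorem 3** *There is $\beta_0=\beta_0(d,p)>0$ with the following property. If $\beta\le\beta_0$, the RG with cutoff $D/2$, followed by removal of clusters lighter than $m/2$, returns exactly $k$ clusters. They satisfy*
$$w(G_i\,\triangle\,S_i)=O(\beta m),\qquad|c(G_i)-a_i|=O(\beta D),$$
*with constants depending only on $d$ and $p$. Conversely, if $D\le\sigma\Lambda^{1/p}/4$, there is a data set without outliers that fits the model both with $k$ cells and with $k+1$ cells, for the same $m$, $D$ and $\sigma$.*

*Proof.* Let $Q_i$ be the ball of radius $D/8$ about $a_i$, let $P_i=S_i\cap Q_i$, and treat all other points as strays. We may take $\Delta=D/4$, $r=D/2$ and $\Gamma=3D/4$.

Fix a ball of radius $D/2$. By packing, the $j$th nearest cell centroid is at least $(j^{1/d}-1)D/2$ from its center. A stray from that cell lying in the ball is therefore at distance at least
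$$\max\{D/8,\ (j^{1/d}-2)D/2\}\ge j^{1/d}D/18$$
from its own cell's centroid. By Markov's inequality we may take $\eta=2m(18\sigma/D)^p\Lambda+\epsilon m=O(\beta m)$.

The moment assumption also gives $w(S_i\setminus P_i)\le2m(8\sigma/D)^p$, and it bounds the weighted sum of $|x-a_i|$ over $S_i\setminus P_i$ by $2m\sigma^p(8/D)^{p-1}$. For small $\beta$, it follows that $w(P_i)\ge(1-O(\beta))m$ and $|c(P_i)-a_i|=O(\beta D)$. Theorem 2 now proves the first assertion.

For the converse, put $\lambda_j=j^{-p/d}/\Lambda$, so that $\sum_j\lambda_j=1$. We choose points $a_j$ successively, setting $b_j=(1+\lambda_j)a_j$. We require the $a_j$ to be at least $D$ apart, and likewise $0,b_1,\dots,b_k$. At step $j$ this excludes $2j-1$ balls of radius at most $D$, so we can take $|a_j|\le(2j)^{1/d}D$.

For each $j$, place weight $m$ at $b_j$ and weight $\lambda_jm$ at the origin. These data form $k+1$ point-like cells of weight $m$. Alternatively, group the two points with index $j$ into one cell. Its centroid is $a_j$, its weight lies in $[m,2m]$, and its $p$th central moment is at most
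$$2\lambda_j|a_j|^p\le(4D)^p/\Lambda\le\sigma^p.\qquad∎$$

For $k\ge2$, the critical separation is thus of order
$$\sigma\Lambda^{1/p}\asymp\begin{cases}\sigma,&p>d,\\ \sigma(\ln k)^{1/p},&p=d,\\ \sigma k^{1/p-1/d},&p<d,\end{cases}$$
and the RG attains it in every case. For bounded variance, this improves the order $\sigma\sqrt k$ of Refs. [4,5] in every fixed dimension, and reduces it to $\sigma\sqrt{\ln k}$ in the plane.

These results have limits. The RG must be given the reuse distance and a weight threshold, whereas the algorithm of Ref. [5] needs no length scale, adapts to unequal variances, and has constants independent of dimension. Our proof gives a very large $\kappa$, so it does not certify any particular drive-test numerically. We have not determined the smallest ratio $\Gamma/\Delta$ for which Theorem 2 holds; in the plane it lies between 1.03 and 2. Finally, as in Ref. [3], what is located is the centroid of a cell's measurements, which is only a proxy for its antenna.

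In conclusion, a single outlier can defeat the renormalization group method when cells are barely separated. Once the gaps exceed two cell diameters, the unmodified method withstands arbitrary sparse outliers, and for heavy-tailed cells it works at the smallest possible order of separation.

[1] S.-K. Ma, C. Dasgupta and C.-K. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

[2] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[3] M. V. Simkin and J. Olness, "Application of the renormalization group method in wireless market intelligence," arXiv:cond-mat/0108072.

[4] I. Diakonikolas, D. M. Kane, D. Kongsgaard, J. Li and K. Tian, "Clustering mixture models in almost-linear time via list-decodable mean estimation," STOC (2022).

[5] I. Diakonikolas, D. M. Kane, J. C. H. Lee and T. Pittas, "Clustering mixtures of bounded covariance distributions under optimal separation," arXiv:2312.11769.

[6] O. Regev and A. Vijayaraghavan, "On learning mixtures of well-separated Gaussians," arXiv:1710.11592.

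[7] G. N. Lance and W. T. Williams, Comput. J. **9**, 373 (1967).

[8] M. Ackerman, S. Ben-David, D. Loker and S. Sabato, "Clustering oligarchies," PMLR **31**, 66 (2013).

[9] M.-F. Balcan, Y. Liang and P. Gupta, "Robust hierarchical clustering," J. Mach. Learn. Res. **15**, 4011 (2014).

[10] N. Klutchnikoff, A. Poterie and L. Rouvière, "Statistical analysis of a hierarchical clustering algorithm with outliers," arXiv:2203.09781.

[11] M. R. Ackermann, J. Blömer, D. Kuntze and C. Sohler, "Analysis of agglomerative clustering," arXiv:1012.3697.

[12] S. Dasgupta and E. Laber, "New bounds on the cohesion of complete-link and other linkage methods for agglomeration clustering," arXiv:2405.00937.

[13] M. Bateni, L. Dhulipala, W. Fletcher, K. N. Gowda, D. E. Hershkowitz, R. Jayaram and J. Łącki, "Parallel hierarchical agglomerative clustering in low dimensions," arXiv:2507.20047.

[14] V. H. MacDonald, "The cellular concept," Bell Syst. Tech. J. **58**, 15 (1979).
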